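\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tb}{\tilde b}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\lcm}{lcm}

\title[Uniform bounds for Bernstein-Sato polynomials]{Uniform bounds for local Bernstein-Sato polynomials on regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
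An element $f$ of a regular domain $R\supset\Q$ has a Bernstein-Sato polynomial in each completed local ring of $R$, for each choice of a coefficient field. We prove that these polynomials are finite in number when $R$ is excellent. We also prove that the minimal exponent is then independent of the coefficient field and lower semicontinuous on $\Spec R$. Examples show that finiteness fails without excellence, and that for excellent rings it cannot be strengthened to constructibility.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field of characteristic zero, $S=K[[x_1,\dots,x_n]]$ and $D_S=S\langle\partial_1,\dots,\partial_n\rangle$. Let $f\in S$ be neither zero nor a unit. The Bernstein-Sato polynomial $b_f$ is the monic generator of the ideal of all $b\in K[s]$ satisfying
\[b(s)f^s\in D_S[s]\,f^{s+1}.\]
This ideal is non-zero (Bj\"ork \cite{bjork}). Setting $s=-1$ shows that $b_f=(s+1)\tb_f$ for a polynomial $\tb_f$. When the roots are rational, the \emph{minimal exponent} $\alpha(f)$ is the negative of the largest root of $\tb_f$, with $\alpha(f)=\infty$ if $\tb_f=1$. If $\ell\geq1$ and $b_f$ has no integer root below $-\ell$, then $f^{-\ell}$ generates the $D_S$-module $S[1/f]$.

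Now let $R$ be a regular Noetherian domain containing $\Q$, and let $f\in R$ be neither zero nor a unit. The ring $R$ need not have enough derivations to carry a functional equation. However, given a prime $\p\ni f$ and a coefficient field $K$ of the completion $\widehat{R}_\p$, we have $\widehat{R}_\p=K[[x_1,\dots,x_n]]$. We obtain a polynomial $b_{f,\p,K}=(s+1)\tb_{f,\p,K}$. The \emph{uniformity problem} consists of two questions.
\begin{itemize}
\item[(U1)] Are there only finitely many polynomials $b_{f,\p,K}$?
\item[(U2)] Is there one integer $\ell$ such that $f^{-\ell}$ generates the $D$-module $\widehat{R}_\p[1/f]$ for all $\p$ and $K$?
\end{itemize}
The problem arises from Lyubeznik's study of local cohomology \cite{lyu93}, where $D$-modules are applied to a regular ring one completion at a time. To our recollection it is due to him, for maximal ideals. We have no exact reference for its original wording, and the formulation above is ours.

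Here is what was known. For polynomial rings a global functional equation exists (Bernstein \cite{bernstein}) and its roots can be taken negative and rational (Kashiwara \cite{kas}). Existence was extended to differentiably admissible algebras over a field $k$ by Mebkhout and Narv\'aez-Macarro \cite{mn} and N\'u\~nez-Betancourt \cite{nb}. The survey \cite[\S2.2]{ajn} records this as the widest class of regular rings for which existence is known. For such rings the global equation answers both questions at maximal ideals, provided $K\supset k$. Lyubeznik \cite{lyu97} proved finiteness for polynomials of bounded degree in a fixed number of variables. On affine space the local polynomial is a constructible function of the point, and Bahloul and Oaku \cite{bo} compute the strata from a primary decomposition. On excellent regular schemes, log canonical thresholds were treated by de Fernex and Musta\c{t}\u{a} \cite{dfm}.

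We settle the uniformity problem. Both answers are positive for every excellent $R$, with no condition on its derivations, residue fields or dimension. Both are negative for general $R$. In the excellent case we also show that the minimal exponent is a well-defined, lower semicontinuous function of $\p$, whereas the polynomial $b_{f,\p,K}$ can depend on $K$ and need not be constructible.

Section 1 states the results and describes the construction behind them. Section 2 proves the positive results. The counterexamples occupy Section 3.

\section{Main results and description of the construction}

We keep $R$ and $f$ as in the introduction.

\begin{thm}\label{main}
Assume that $R$ is excellent. There are an integer $q\geq0$, closed subsets $Z_1,\dots,Z_r$ of $\Spec R$, and monic polynomials $c_1,\dots,c_r$ with negative rational roots, with the following property. For a prime $\p\ni f$ put
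\[c_\p=\lcm\{c_i \mid \p\in Z_i\}.\]
Then, for every coefficient field $K$ of $\widehat R_\p$:
\begin{itemize}
\item[(i)] $\tb_{f,\p,K}(s)$ divides $c_\p(s)\,c_\p(s+1)\cdots c_\p(s+q)$;
\item[(ii)] $\tb_{f,\p,K}$ and $c_\p$ have the same largest root, or are both equal to $1$.
\end{itemize}
\end{thm}

\begin{cor}\label{finite}
If $R$ is excellent, the polynomials $b_{f,\p,K}$ have negative rational roots and form a finite set. One power $f^{-\ell}$ generates all the modules $\widehat R_\p[1/f]$.
\end{cor}

\begin{cor}\label{semi}
If $R$ is excellent, the minimal exponent $\alpha(f,\p)$ of $f$ in $\widehat R_\p$ does not depend on the coefficient field. It takes finitely many values, and the set $\{\p\ni f\mid\alpha(f,\p)\leq\gamma\}$ is closed for every real number $\gamma$.
\end{cor}

The next theorem marks the limits of these statements.

\begin{thm}\label{sharp}\
\begin{itemize}
\item[(i)] There is a pair $(R,f)$ with $\dim R=2$ for which {\rm(U1)} fails, and a pair for which {\rm(U2)} fails. Both failures occur at maximal ideals, for any choice of coefficient fields.
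\item[(ii)] The polynomial $b_{f,\p,K}$ can depend on $K$, even when $R$ is a polynomial ring over $\Q$.
\item[(iii)] There are an excellent regular $\C$-algebra $R$ of dimension $3$, an element $f$, and an irreducible curve in $\Spec R$ whose closed points $\m$ have residue field $\C$, such that $b_{f,\m,\C}(-7/5)$ is zero for infinitely many of these points and non-zero for infinitely many others.
\end{itemize}
\end{thm}

To prove Theorem \ref{main} we write $f$ as the pull-back of a function on a smooth variety, in a way that is transversal at all primes at once.

Let $A$ be a smooth $\Q$-algebra which is a domain, let $X=\Spec A$, and let $0\neq g\in A$. Write $D_A$ for the ring of differential operators of $A$. For a prime $\fa\ni g$, let $b_{g,\fa}=(s+1)\tb_{g,\fa}$ be the monic generator of the ideal of all $b\in\Q[s]$ such that
\[c\,b(s)g^s\in D_A[s]g^{s+1}\quad\text{for some }c\in A\smallsetminus\fa.\]
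Let $\alpha(g,\fa)$ be the corresponding minimal exponent. Let $W\subset T^*X$ be the Zariski closure of the set of covectors $\lambda\,dg(z)$, where $\lambda$ is a scalar and $g(z)\neq0$.

We use four published results.
\begin{itemize}
\item[(K)] (Kashiwara \cite{kas}.) Some polynomial $b$ with negative rational roots satisfies $b(s)g^s\in D_A[s]g^{s+1}$. Over the hypersurface $g=0$, the characteristic variety of $D_Ag^s$ is contained in $W$.
\item[(MP)] (Musta\c{t}\u{a}, Popa \cite[Theorem E]{mp}.) If a regular function on a smooth complex variety is restricted to a smooth subvariety on which it is not identically zero, its minimal exponent at a point of the subvariety does not increase.
\item[(P)] (Popescu \cite{pop}.) A regular ring containing $\Q$ is a filtered colimit of smooth $\Q$-algebras.
\item[(T)] (Temkin \cite{tem08,tem18}.) If $R$ is excellent, there is a projective morphism $Y\to\Spec R$, an isomorphism over $f\neq0$, such that $Y$ is integral and regular and the divisor of $f$ on $Y$ has simple normal crossing support.
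\end{itemize}
Statement (K) is proved in the complex analytic setting. It passes to $X$ by faithful flatness, since functional equations are linear and characteristic varieties commute with extension of scalars and analytification.

Consider a homomorphism $\phi:A\to S=K[[x_1,\dots,x_n]]$ such that $\phi(g)$ is neither zero nor a unit. It defines a point $a\in X(K)$, namely $c\mapsto\phi(c)(0)$. The kernel $\fa$ of this map is the \emph{centre} of $\phi$. It also defines tangent vectors at $a$:
\[v_i:\ c\mapsto(\partial_i\phi(c))(0),\qquad i=1,\dots,n.\]
We call $\phi$ \emph{non-characteristic} if no non-zero covector of $W(\bar K)$ over $a$ annihilates $v_1,\dots,v_n$.

\begin{prop}\label{model}
If $R$ is excellent, there are $(A,g)$ as above and a homomorphism $A\to R$ sending $g$ to $f$, such that $A\to\widehat R_\p$ is non-characteristic for every $\p\ni f$ and every coefficient field.
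\end{prop}

\begin{prop}\label{divide}
Given $(A,g)$, there is an integer $q$ such that, for all $K$ and $n$ and every non-characteristic $\phi$ with centre $\fa$,
\[\tb_{\phi(g)}(s)\quad\text{divides}\quad\prod_{j=0}^q\tb_{g,\fa}(s+j).\]
\end{prop}

\begin{prop}\label{equal}
For every non-characteristic $\phi$ with centre $\fa$, we have $\alpha(\phi(g))=\alpha(g,\fa)$.
\end{prop}

Products of shifted $b$-functions, obtained by comparing two lattices, go back to \cite{kas}. The link between non-characteristic projections and relative functional equations is classical in the analytic case (Brian\c{c}on, Laurent, Maisonobe \cite{blm}). What we need here is that a single $A$ and a single $q$ serve all completions of $R$.

The last ingredient describes how $\tb_{g,\fa}$ varies with $\fa$. For polynomial rings, this use of primary decomposition is due to Bahloul and Oaku \cite{bo}.

\begin{lem}\label{primary}
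Let $Q_1\cap\dots\cap Q_r$ be a primary decomposition of
\[J=\{u\in A[s]\mid (s+1)\,u\,g^s\in D_A[s]g^{s+1}\}.\]
Then $Q_i\cap\Q[s]$ has a monic generator $c_i$ with negative rational roots, and
\[\tb_{g,\fa}=\lcm\{c_i\mid Q_i\cap A\subset\fa\}\qquad\text{for every prime }\fa\ni g.\]
\end{lem}

\section{Proofs}

We begin with the statements that involve only $A$.

\begin{proof}[Proof of Lemma \ref{primary}]
The first assertion follows from (K). A polynomial $b\in\Q[s]$ is a multiple of $\tb_{g,\fa}$ exactly when $cb\in J$ for some $c\in A\smallsetminus\fa$. Suppose that this holds and that $Q_i\cap A\subset\fa$. No power of $c$ lies in $Q_i$, so $b\in Q_i$. Conversely, suppose that $b$ lies in all these $Q_i$. Choose an element of $(Q_j\cap A)\smallsetminus\fa$ for each remaining index $j$. Their product $c$ satisfies $cb\in J$.
\end{proof}

\begin{lem}\label{flat}\
\begin{itemize}
\item[(i)] Let $a\in X(K)$ lie over $\fa\ni g$, and let $S$ be the completion of $A\otimes_\Q K$ at $a$. The Bernstein-Sato polynomial of $g$ in $S$ is $b_{g,\fa}$.
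\item[(ii)] Let $A\to A'$ be a homomorphism of smooth $\Q$-domains sending $g$ to $g'\neq0$. If $\fa'\ni g'$ is a prime over $\fa$, then $\alpha(g',\fa')\leq\alpha(g,\fa)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By (K) the polynomial of $g$ in $S$ has rational roots, so it lies in $\Q[s]$. The map $A_\fa\to S$ is faithfully flat and $D_S=S\otimes_AD_A$. Hence an element of $\Q[s]$ satisfies the functional equation over $S$ if and only if it does over $A_\fa$.

(ii) Embed the residue field of $\fa'$ in $\C$. By the argument of (i), both exponents can be computed at the resulting complex points. Factor the morphism of complex varieties as its graph embedding followed by a projection. Pull-back by the projection preserves local Bernstein-Sato polynomials, and (MP) applies to the embedding.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Take $Y$ as in (T) and embed it in $\PP^m_R$. Both schemes are regular. So we can cover $Y$ by finitely many principal open subsets $U$ of the standard charts of $\PP^m_R$, each carrying functions $h_j,w_i,u$ such that:
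\begin{itemize}
\item[(a)] the $h_j$ generate the ideal of $Y\cap U$;
\item[(b)] on $Y\cap U$, the function $u$ is invertible and $f=u\prod_iw_i^{n_i}$ with $n_i\geq1$;
\item[(c)] at each $y\in Y\cap U$, the $h_j$ and those $w_i$ that vanish at $y$ are part of a regular system of parameters of $\mathcal O_{U,y}$.
\end{itemize}
By (P) and \cite[\S8]{ega}, these data descend to a smooth $\Q$-algebra $A$ mapping to $R$. Thus we have $g\in A$ over $f$ and a closed subscheme $Y_0\subset\PP^m_A$ with $Y=Y_0\times_AR$. The map $\pi:Y_0\to X$ is an isomorphism over $g\neq0$. The descended open sets cover $Y_0$, and the descended functions satisfy (a) and (b) for $Y_0$ and $g$. We use (c) only over $R$. Since $\Spec R$ is connected, we may assume that $A$ is a domain.

Fix $\p\ni f$, write $\widehat R_\p=K[[x_1,\dots,x_n]]$, and put $k=\bar K$. Suppose that a non-zero covector $\xi\in W(k)$ over $a$ annihilates $v_1,\dots,v_n$. By the definition of $W$ there are an arc $z\in X(k[[\epsilon]])$ with $z(0)=a$ and $g(z)\neq0$, and a scalar $\lambda\in k((\epsilon))$, such that $\lambda\,dg(z)$ is regular at $\epsilon=0$ with value $\xi$. Since $\pi$ is proper, the arc lifts to $Y_0$. Let $y_0\in Y_0(k)$ be the origin of the lift. As $y_0$ lies over $a$, it is also a $k$-point $y$ of $Y$ over $\p$.

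Choose one of our charts containing $y_0$, with affine coordinates $t_1,\dots,t_m$. Let $I$ be the set of $i$ with $w_i(y_0)=0$. It is non-empty because $g(a)=0$. The cotangent space of $\PP^m_A$ at $y_0$ is $T_a^*X\oplus k^m$. Define
\[\rho:T_a^*X\oplus k^m\to k^n\oplus k^m,\qquad \rho(\zeta,\eta)=(\zeta(v_1),\dots,\zeta(v_n),\eta).\]

We claim that the vectors $\rho(dh_j(y_0))$ and $\rho(dw_i(y_0))$, $i\in I$, are linearly independent. They are the gradients at $y$, with respect to $(x,t)$, of the corresponding functions over $K[[x]]$. Since $R_\p/\p^2R_\p=K[x]/(x)^2$, the space $\m_y/\m_y^2$ of $\PP^m_R$ at $y$ is that of a closed point of $\Spec K[x,t]$. In characteristic zero, the gradient identifies its extension of scalars to $k$ with $k^{n+m}$. The claim now follows from (c).

In particular, $Y_0\otimes k$ is smooth at $y_0$, and the $w_i$, $i\in I$, belong to a system of formal coordinates there. After multiplying one of them by a formal unit we have $g=\prod_{i\in I}w_i^{n_i}$. So $\pi^*dg$ lies in the span of the $dw_i$, $i\in I$, along the whole lifted arc. The same then holds for the limit $\pi^*\xi$ at $y_0$. Therefore
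\[(\xi,0)=\sum_{i\in I}\mu_i\,dw_i(y_0)+\sum_j\mu_j'\,dh_j(y_0)\]
for some scalars $\mu_i,\mu'_j$. The map $\rho$ kills the left side. By the claim all the scalars vanish, and $\xi=0$. This is a contradiction.
\end{proof}

Next we define $q$. Let $\Theta=\Der_\Q(A)$, and let $M_j\subset D_Ag^s$ be the image of the operators of order at most $j$. Put $G_j=M_j/M_{j-1}$. The ring $G=\bigoplus_jG_j$ is a graded quotient of $\mathrm{Sym}_A\Theta$, and its zero set in $T^*X$ is the characteristic variety of $D_Ag^s$. For $\phi:A\to S$ we regard $\partial_i\circ\phi$ as an element $\theta_i$ of $\Der_\Q(A,S)=S\otimes_A\Theta$.

\begin{lem}\label{level}
There is an integer $q\geq0$, depending only on $(A,g)$, such that for every non-characteristic $\phi$ and every $j>q$,
\[S\otimes_AG_j=\sum_{i=1}^n\theta_i\cdot(S\otimes_AG_{j-1}).\]
\end{lem}

\begin{proof}
Let $d=\dim X$, and let $T\to X$ be the bundle of $d$-tuples of tangent vectors. Let $E=\bigoplus_jE_j$ be the quotient of $\mathcal O_T\otimes_AG$ by the ideal generated by the $d$ tautological vectors. Each $E_j$ is coherent, and $E$ is generated in degree one as an algebra. So the supports of the $E_j$ form a decreasing sequence of closed subsets of the Noetherian scheme $T$. Choose $q$ such that this sequence is constant for $j>q$.

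Let $\phi$ be non-characteristic. Choose $d$ vectors with the same span as $v_1,\dots,v_n$. They give a $K$-point of $T$ at which the fibre of $E$ is $(K\otimes_AG)/(v_1,\dots,v_n)$. By (K), the zero set of this graded algebra is at most the origin. Hence the algebra vanishes in large degrees, and therefore in all degrees $j>q$. Since $\theta_i$ reduces to $v_i$ modulo the maximal ideal of $S$, Nakayama's lemma finishes the proof.
\end{proof}

To handle reduced polynomials we allow denominators in $s$. Write $f=\phi(g)$ and
\[\cL_S=(S[1/f]\otimes_\Q\Q(s))\,f^s,\qquad \tau(u(s)f^s)=\frac{u(s+1)}{s+1}\,f^{s+1}.\]
The map $\tau$ is a $D_S$-linear bijection, and $\tau s=(s+1)\tau$. For $j\in\Z$ put $e_j=\tau^jf^s$. Thus $e_{-1}=sf^{s-1}$, and $e_j=f^{s+j}/((s+1)\cdots(s+j))$ for $j\geq1$. We have
\begin{equation}\label{rel}
\partial_ie_j=\partial_i(f)\,e_{j-1},\qquad (s+j)\,e_j=f\,e_{j-1}.
\end{equation}
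Indeed this is clear for $j=0$, and $\tau^j$ gives the general case. The same definitions apply to $(A,g)$. The map $\phi$ extends to a map $\cL_A\to\cL_S$ commuting with $s$ and $\tau$.

The following lemma is a version of Saito's identification of $\tb_f$ with the microlocal $b$-function \cite{saito}.

\begin{lem}\label{residue}
If $\beta\in K[s]$ and $\beta(s)f^s\in\sum_{j\geq1}D_S[s]e_j$, then $\tb_f$ divides $\beta$.
\end{lem}

\begin{proof}
Write $\beta f^s=\sum_{j=1}^mP_j(s)e_j$, and suppose that $m\geq2$. Only the last term can have a pole at $s=-m$. Multiply by $s+m$ and specialize $s$ to $-m$. This gives $P_m(-m)\cdot1=0$, so
\[P_m(s)\in D_S[s](s+m)+\sum_iD_S\,\partial_i.\]
By (\ref{rel}), $P_m(s)e_m\in D_S[s]e_{m-1}$. We may thus lower $m$ to $1$, and then $(s+1)\beta f^s=P_1(s)f^{s+1}$.
\end{proof}

Let $\cV_\phi\subset\cL_S$ be the $S$-module generated by $\phi(D_A[s]g^s)$. If $\theta_i=\sum_lc_l\otimes\vartheta_l$, the chain rule reads
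\begin{equation}\label{chain}
\partial_i\,\phi(u)=\sum_lc_l\,\phi(\vartheta_lu)\qquad(u\in\cL_A).
\end{equation}
Hence $\cV_\phi$ is a $D_S[s]$-module containing $f^s$.

\begin{lem}\label{key}
Let $\phi$ be non-characteristic with centre $\fa$, and let $q$ be as in Lemma \ref{level}.
\begin{itemize}
\item[(i)] $\tb_{g,\fa}(s)\,\cV_\phi\subset\tau\cV_\phi$.
\item[(ii)] If $\beta\in K[s]$ and $\beta(s)f^s\in\tau\cV_\phi$, then $\tb_f$ divides $\beta(s)\prod_{j=1}^q\tb_{g,\fa}(s+j)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $N=D_{A_\fa}[s]g^s$. The definition of $\tb_{g,\fa}$ gives $\tb_{g,\fa}(s)N\subset\tau N$. Now $\phi$ extends to $A_\fa$, and $\phi(N)$ generates the $S$-module $\cV_\phi$.

(ii) Put $V_j=S\,\phi(M_j)$. There is a surjection $S\otimes_AG_j\to V_j/V_{j-1}$. By (\ref{chain}), these surjections carry multiplication by $\theta_i$ to the action of $\partial_i$. Lemma \ref{level} therefore gives
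\[V_j=V_{j-1}+\sum_i\partial_iV_{j-1}\qquad(j>q),\]
so $\cV_\phi=D_S[s]V_q$. The first relation in (\ref{rel}), used over $A$, shows that $V_q\subset\sum_{j=0}^qSe_{-j}$. Consequently
\[\tau^{q+1}\cV_\phi\subset\sum_{j=1}^{q+1}D_S[s]\,e_j.\]
By (i) we have $\tb_{g,\fa}(s+j)\,\tau^j\cV_\phi\subset\tau^{j+1}\cV_\phi$ for every $j$. Hence
\[\beta(s)\prod_{j=1}^q\tb_{g,\fa}(s+j)\,f^s\in\tau^{q+1}\cV_\phi,\]
and Lemma \ref{residue} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{divide}]
By Lemma \ref{key}(i), we can take $\beta=\tb_{g,\fa}$ in Lemma \ref{key}(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{equal}]
By Proposition \ref{divide}, the polynomial $\beta=\tb_f$ has rational roots and $\alpha(f)\geq\alpha(g,\fa)$. Suppose that the inequality is strict. We have $\beta f^s\in\tau D_S[s]f^s\subset\tau\cV_\phi$, so there is a finite sum
\begin{equation}\label{linear}
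\beta(s)f^s=\sum_lc_l\,\phi(\tau u_l),\qquad c_l\in S,\quad u_l\in D_A[s]g^s.
\end{equation}
Multiply by $s+1$ and by a large power of $f$, and compare the coefficients of the powers of $s$. Since $\beta\in\Q[s]$, relation (\ref{linear}) becomes a finite system of linear equations in the $c_l$ with coefficients in $A$. No derivative of $\phi$ occurs in it. By (P), applied to $S$, the map $\phi$ factors as $A\to A'\to S$, where $A'$ is a smooth $\Q$-domain in which this system has a solution.

Let $g'\in A'$ be the image of $g$, and let $\fa'$ be the centre of $A'\to S$. Let $S'$ be the completion of $A'\otimes_\Q K$ at the $K$-point defined by $A'\to S$. It is a power series ring over $K$. The map $\phi$ is the composite of a map $\psi:A\to S'$ and a local $K$-homomorphism $S'\to S$. Hence $f'=\psi(g)$ is non-zero, and the tangent vectors of $\phi$ are linear combinations of those of $\psi$. Thus $\psi$ is non-characteristic with centre $\fa$.

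By the choice of $A'$ we have $\beta(s)f'^{\,s}\in\tau\cV_\psi$. Lemmas \ref{flat}(i) and \ref{key}(ii) give
\[\alpha(g',\fa')=\alpha(f')\geq\min\{\alpha(f),\ \alpha(g,\fa)+1\}>\alpha(g,\fa).\]
This contradicts Lemma \ref{flat}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and of its corollaries]
Take $A\to R$ from Proposition \ref{model}, and $Q_i,c_i$ from Lemma \ref{primary}. Let $Z_i$ be the inverse image of $V(Q_i\cap A)$ in $\Spec R$. If $\p\ni f$ lies over $\fa$, then $c_\p=\tb_{g,\fa}$. So (i) and (ii) are Propositions \ref{divide} and \ref{equal}.

Every $b_{f,\p,K}$ is a monic divisor of the fixed polynomial
\[(s+1)\prod_{i=1}^r\prod_{j=0}^qc_i(s+j),\]
whose roots are negative and rational. This proves Corollary \ref{finite}. By (ii), the minimal exponent depends only on $c_\p$. It is at most $\gamma$ exactly on the union of those $Z_i$ for which $c_i$ has a root $\geq-\gamma$. This proves Corollary \ref{semi}.
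\end{proof}

\section{Examples}

The three examples below prove the three parts of Theorem \ref{sharp}. We use the classical formula for an isolated singularity $h$ which is weighted homogeneous of degree $1$ for weights $\omega_i$ (see \cite{yano}). The roots of $\tb_h$ are the numbers $-\omega-\sum_i\omega_i$, where $\omega$ runs through the weights occurring in the Jacobian ring of $h$.

We also need a variant of the usual argument with the Euler operator. Let $S=K[[x,y,w]]$, and let $\cP_j\subset S$ be the set of forms of degree $j$ in $x,y$ with coefficients in $K[[w]]$. For $0\neq f\in\cP_d$ with $d\geq1$, put
\[\cJ=D_S[s]f_xf^s+D_S[s]f_yf^s+D_S[s]f_wf^s,\qquad N_j=\cJ+D_S[s]\cP_jf^s.\]

\begin{lem}\label{euler}
If $N_r=\cJ$, then $\tb_f$ divides the product of the factors $ds+j+2$ over those $j\in\{0,\dots,r-1\}$ for which $N_j\neq N_{j+1}$.
\end{lem}

\begin{proof}
For $m\in\cP_j$ we have $(ds+j+2)mf^s=\partial_x(xmf^s)+\partial_y(ymf^s)$. Hence $(ds+j+2)N_j\subset N_{j+1}$. It remains to note that $f^s\in N_0$ and $(s+1)\cJ\subset D_S[s]f^{s+1}$.
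\end{proof}

\subsection{Example 1: rings that are not excellent}

For $i\geq1$, let $X_i$ be disjoint blocks of $n_i\geq2$ variables. Let $h_i\in\Q[X_i]$ be absolutely irreducible with $h_i(0)=0$. We construct a regular domain in which a single element has all the singularities $h_i$. Put
\[P=\Q[t,X_1,X_2,\dots]/(t-h_i\ ;\ i\geq1).\]
This is a tensor product of flat $\Q[t]$-algebras, so $t$ is not a zero divisor. The ring $\bar P=P/tP=\bigotimes_i\Q[X_i]/(h_i)$ is a domain. The ideals $\p_i=(X_i)P$ are pairwise incomparable primes containing $t$. Let $\Sigma$ be the complement of their union.

The ring $\Sigma^{-1}\bar P$ is an instance of a construction of Hochster \cite{hochster}. It is Noetherian and its maximal ideals are the images of the $\p_i$. We recall the reason. A non-zero element of $\bar P$ involving only the first $M$ blocks lies in no $\p_i$ with $i>M$. By prime avoidance in the subring generated by these blocks, a finitely generated ideal of $\bar P$ inside $\bigcup_i\p_i$ lies in some $\p_i$. The same follows for all ideals, since a non-zero element lies in only finitely many $\p_i$. The localization $\bar P_{\p_i}$ is the local ring at the origin of the hypersurface $h_i=0$ over an extension field of $\Q$, so it is Noetherian of dimension $n_i-1$. Finally, a ring is Noetherian if its local rings are Noetherian and each non-zero element lies in finitely many maximal ideals.

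Let $R$ be the $t$-adic completion of $\Sigma^{-1}P$, and let $f=t$. Then $R/tR=\Sigma^{-1}\bar P$ and $R$ is Noetherian \cite[Tags 05GG, 05GH]{stacks}. The element $t$ is a non-zero-divisor in the Jacobson radical. Hence the maximal ideals of $R$ are the $\m_i=(X_i)R$, and $\dim R_{\m_i}=n_i$. So $R$ is regular. It is a domain because its spectrum is connected. For any coefficient field $K$,
\[\widehat R_{\m_i}=K[[X_i]]\qquad\text{and}\qquad f=h_i(X_i).\]

First take $h_i=x^2+y^{2i+1}$. Then $\dim R=2$, and the minimal exponent at $\m_i$ is $\frac12+\frac1{2i+1}$. Thus (U1) fails.

Next take $h_i=x_1^2+\dots+x_n^2$ with $n=2i+2$. Suppose that $h_i^{-i-1}=L\,h_i^{-i}$ for a differential operator $L$ over $K[[X_i]]$. Taking a homogeneous component and applying a $\Q$-linear retraction $K\to\Q$, we may assume that $L$ is a rational combination of operators $\partial^\mu x^\nu$ with $|\mu|=|\nu|+2$. Then $h_i^{-i-1}$ is the divergence of a vector field on $\mathbb R^n\smallsetminus\{0\}$ whose components are homogeneous of degree $1-n$. Such a field has the same flux through all spheres centred at $0$. This is impossible because $h_i^{-i-1}>0$. So $f^{-i}$ does not generate $\widehat R_{\m_i}[1/f]$, and (U2) fails. This second ring has infinite dimension.

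\subsection{Example 2: two coefficient fields}

Let
\[R=\Q[x,y,w,u],\qquad\p=(x,y,w),\qquad f=x^4+y^4+2ux^2y^2.\]
For the coefficient field $\Q(u)$, the element $f$ is a square-free binary quartic. Its Jacobian ring is non-zero in degree $4$, so $-3/2$ is a root.

Now put $c=u-w$ and use the coefficient field $\Q(c)$. Then $f=x^4+y^4+2(c+w)x^2y^2$, and
\[(f_x,f_y,f_w)=(x^3+uxy^2,\ y^3+ux^2y,\ x^2y^2).\]
This ideal contains $(x,y)^4$, since $1-u^2$ is a unit. Hence $N_4=\cJ$, and by Lemma \ref{euler} the number $-3/2$ is not a root. This agrees with the machine computation made for the same family of quartics in \cite{bo}.

\subsection{Example 3: failure of constructibility}

Let
\[h=x^5+y^5+ux^3y^2+vx^2y^3.\]
We first construct a transcendental curve in the $(u,v)$-plane on which a period vanishes. We then construct a ring whose completions follow this curve at a prescribed set of points.

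\medskip\noindent\emph{The curve.}
Let $U\subset\C^2$ be the open set where $h$ is square-free. Over $U$ consider the smooth plane quintics $z^5=h(x,y)$. For a form $m(x,y)$ of degree $5j$ put
\[\eta(m)=m\,\frac{x\,dy-y\,dx}{z^{5j+2}}.\]
For $\zeta^5=1$, the automorphism $z\mapsto\zeta z$ multiplies $\eta(m)$ by $\zeta^{-2}$ and fixes its poles. So $\eta(m)$ has no residues. It defines a class in the corresponding eigenspace $H$ of the first cohomology group.

At $u=v=0$, the standard basis of the cohomology of the Fermat curve \cite{gross} shows that $\eta(1)$, $\eta(x^3y^2)$, $\eta(x^2y^3)$ form a basis of $H$, and that $\eta(1)$ spans the holomorphic part. The last two classes are non-zero multiples of the derivatives of $\eta(1)$ in $u$ and $v$. Hence the multivalued period map $\Pi=[\eta(1)]$ from $U$ to $\PP(H)$ is a local isomorphism at the origin. By the Riemann bilinear relations, $H$ has a flat Hermitian form of signature $(1,2)$ which is positive on $\eta(1)$. So all branches of $\Pi$ take values in one ball in $\PP^2$ (compare \cite{dm}).

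For $\delta\in H^*$, let $\varpi_\delta=\int_\delta\eta(1)$. Some $\delta_0$ satisfies $\varpi_{\delta_0}=v+O(2)$ at the origin. The monodromy group is countable. So we can choose $\delta$ close to $\delta_0$ which is an eigenvector of no non-scalar monodromy transformation. Near the origin, the equation $\varpi_\delta=0$ defines a graph
\[v=\nu(u),\qquad|u|<\epsilon.\]
We may assume that along this graph $\partial_v\varpi_\delta\neq0$, the map $\Pi$ is injective, and $x^3y^2,x^2y^3$ form a basis of the degree $5$ part of $\C[x,y]/(h_x,h_y)$.

We claim that $\nu$ is transcendental over $\C(u)$. Otherwise the graph lies in an irreducible algebraic curve in $U$. Let $B$ be the smooth locus of this curve. The values of $\eta(1)$ on the universal cover of $B$ lie in the plane $\ker\delta$. They span it, since $\Pi$ is not constant there. So the monodromy of $B$ preserves $\ker\delta$, and it is scalar by the choice of $\delta$. Then $\Pi$ is a single-valued bounded holomorphic map on the algebraic curve $B$. It is therefore constant, a contradiction.

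\medskip\noindent\emph{The ring.}
Fix any subset $E\subset\N$, and distinct points $u_i\to0$ in the disc $|u|<\epsilon$. Put $\kappa_i=0$ for $i\in E$. The other constants $\kappa_i\in\C$ will be chosen below. Since $\nu$ is transcendental, we have field embeddings
\[\iota_i:\C(u,v)\to\C((w)),\qquad u\mapsto u_i+w,\quad v\mapsto\nu(u_i+w)+\kappa_iw^2.\]
Let $C=\bigcap_i\iota_i^{-1}(\C[[w]])$. It contains $\C[u,v]$.

A non-zero polynomial vanishes at only finitely many of the points $(u_i,\nu(u_i))$. Moreover $u-u_i$ has order $1$ under $\iota_i$ and order $0$ under the other embeddings. So every non-zero element of $C$ is a unit times a finite product of elements $u-u_i$, and $C/(u-u_i)=\C$. It follows that $C$ is a principal ideal domain with maximal ideals $(u-u_i)$. Being a Dedekind domain of characteristic zero, it is excellent.

Put $R=C[x,y]$ and $f=h$. The ring $R$ is excellent and regular of dimension $3$. The closed points of the curve $x=y=0$ are the $\m_i=(x,y,u-u_i)$, and $\iota_i$ identifies $\widehat R_{\m_i}$ with $S=\C[[x,y,w]]$. We show that, for suitable $\kappa_i$,
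\begin{equation}\label{set}
b_{f,\m_i,\C}(-7/5)=0\iff i\in E.
\end{equation}
Taking $E$ infinite with infinite complement then proves Theorem \ref{sharp}(iii).

\medskip\noindent\emph{The case $i\in E$.}
Define a $\C[[w]]$-linear map $I$ with values in $\C[[w]]$ by
\[I(m f^{-j-2/5})=\int_\delta\eta(m)\qquad(m\in\cP_{5j}),\]
where the periods are expanded along the graph. The map $I$ commutes with $\partial_w$. It kills $\partial_x\varphi$ and $\partial_y\varphi$ for $\varphi\in\cP_{5j+1}f^{-j-2/5}$. Indeed such a $\varphi$ is homogeneous of degree $-1$, so for fixed $w$,
\[\varphi_x\,(x\,dy-y\,dx)=-d(y\varphi),\qquad\varphi_y\,(x\,dy-y\,dx)=d(x\varphi).\]
Suppose that $-7/5$ is not a root. The functional equation gives $x^2y^3f^{-7/5}=Lf^{-2/5}$ for some $L\in D_S$. Taking homogeneous components in $(x,y)$, we may assume that $L$ has degree $0$. Write $L=L_0(w,\partial_w)+\partial_xL_1+\partial_yL_2$ with $L_1,L_2$ of degree $1$. Applying $I$ gives
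\[-\tfrac52\,\partial_v\varpi_\delta=L_0\,I(f^{-2/5})=0\]
along the graph, because $I(f^{-2/5})$ is the restriction of $\varpi_\delta$. This is a contradiction.

\medskip\noindent\emph{The case $i\notin E$.}
The Jacobian ring of a square-free binary quintic vanishes in degrees at least $7$. By Nakayama's lemma $\cP_7\subset(f_x,f_y)$. Hence $N_7=\cJ$, and $f_w^2=af_x+bf_y$ with $a,b\in\cP_6$. Put $m=f_{ww}-a_x-b_y\in\cP_5$. Then
\[\partial_w(f_wf^s)=mf^s+\partial_x(af^s)+\partial_y(bf^s),\]
so $mf^s\in N_6$.

At $w=0$ we have
\[f_w=x^3y^2+\nu'(u_i)\,x^2y^3,\qquad f_{ww}=(\nu''(u_i)+2\kappa_i)\,x^2y^3.\]
The class of $a_x+b_y$ in the Jacobian ring at $w=0$ does not depend on $\kappa_i$. Indeed $f$ and $f_w$ at $w=0$ do not, and two choices of $(a,b)$ differ by a syzygy $(rf_y,-rf_x)$, whose divergence lies in $(f_x,f_y)$. We can therefore choose $\kappa_i$ so that $f_w$ and $m$ span the degree $5$ part of this Jacobian ring. By Nakayama's lemma, the $\C[[w]]$-module $\cP_5$ is then generated by $\cP_1f_x$, $\cP_1f_y$, $f_w$ and $m$. Thus $N_5=N_6$. By Lemma \ref{euler}, the number $-7/5$ is not a root. This proves (\ref{set}).

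\end{document}
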